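\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\begin{document}
\title{${\rm U}(1)^{n-2}$-invariant special Lagrangian $n$-folds.\\
Optimal regularity of singular solutions\\ up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
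\maketitle

\section{Introduction}

A real $n$-dimensional submanifold of $\C^n$ is \emph{special Lagrangian}, or an \emph{SL $n$-fold}, if it is calibrated by $\Real(dz_1\wedge\dots\wedge dz_n)$ \cite{HL}. The singularities of such submanifolds are a central difficulty in the SYZ picture of Mirror Symmetry \cite{SYZ}. Imposing a torus symmetry gives one of the few settings in which boundary value problems can be solved in spite of them.

Fix $n\ge3$, put $m=n-1$, and let $\ba=(a_1,\dots,a_m)$ with $0=a_1\le\dots\le a_m$. Given functions $u,v$ on a domain $S\subset\R^2$, consider the ${\rm U}(1)^{n-2}$-invariant set
\begin{align*}
N=\bigl\{z\in\C^n:\ &|z_j|^2-|z_1|^2=a_j\ \ (j\le m),\quad z_n=x+iu(x,y),\\
&i^{n-3}z_1\cdots z_m=v(x,y)+iy,\quad (x,y)\in S\bigr\}.
\end{align*}
Let $P(w)=\prod_j(w+a_j)$, define $w\ge0$ by $P(w)=v^2+y^2$, and put $W(v,y)=P'(w)$. By Joyce \cite{J1} for $n=3$, and Beard \cite{Be} in general, $N$ is special Lagrangian when
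\begin{equation}\label{CR}
u_x=v_y,\qquad v_x=-W(v,y)\,u_y .
\end{equation}
For $n=3$ and $a_2=2|a|$ we have $W=2(v^2+y^2+a^2)^{1/2}$. Write $A(y,v)=\int_0^vW(t,y)^{-1}dt$. Then $v$, and the potential $f$ with $f_x=v$, $f_y=u$, satisfy
\begin{align}
\bigl(A(y,v)\bigr)_{xx}+v_{yy}&=0,\label{veq}\\
\bigl(A(y,f_x)\bigr)_x+f_{yy}&=0.\label{feq}
\end{align}
Let $k$ be the number of $j$ with $a_j=0$. If $k\ge2$, then $W$ vanishes like $(v^2+y^2)^{1-1/k}$ at the \emph{singular points}, those where $v=y=0$, and ellipticity is lost there.

For $n=3$, Joyce \cite[Th.s 6.1, 7.1]{J2} solved the singular Dirichlet problems for \eqref{veq} and \eqref{feq} on strictly convex domains symmetric about the $x$-axis. He proved that $u,v$ are continuous, that $v_x$ is bounded and that $u_y\in L^q$ for $q<2$. For \eqref{veq}, with $C^{2,\alpha}$ data having no singular point on $\pd S$, he obtained $u_x=v_y\in L^p$ for $p<\frac52$. For \eqref{feq}, with $C^{3,\alpha}$ data, he obtained this for $p\le2$. The singularities are studied in \cite{J3}. For $n\ge4$, Beard \cite{Be} treats the nonsingular case $k=1$, and leaves the singular Dirichlet theory open.

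Our main results are Theorems \ref{vthm}, \ref{fthm} and \ref{sharp}. Call $S$ \emph{transverse} if $\pd S$ is nowhere tangent to the $x$-axis. For every $n$ and $\ba$ we solve both Dirichlet problems uniquely on transverse domains, and prove
\begin{equation}\label{main}
|u_x|=|v_y|\le C,\qquad |v_x|\le CW^{1/2},\qquad |u_y|\le CW^{-1/2}
\end{equation}
\emph{up to the boundary}, uniformly for bounded $\ba$. The data are arbitrary in $C^{1,\alpha}$ for \eqref{veq} and in $C^{2,\alpha}$ for \eqref{feq}, and \emph{singular points may lie on $\pd S$}. For \eqref{feq} with $n\ge4$ we also assume that $S$ is convex near the points where $\pd S$ is vertical. It follows that
\[
v\in C^{0,1}(S),\qquad u\in C^{0,1/k}(S),\qquad f\in C^{1,1/k}(S).
\]
When $n=3$ the powers of $v^2+y^2+a^2$ in \eqref{main} are $0,\frac14,-\frac14$. The global estimate \cite[Th.~5.4]{J2}, which assumes bounds for $\nabla v$ on $\pd S$, has the powers $-1,0,-\frac12$.

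These conclusions are sharp in two ways. The Harvey--Lawson cones show that none of the exponents can be improved. Also, on \emph{every} domain that is not transverse, and for every $k\ge2$, there are smooth data for which \eqref{veq} has no Lipschitz solution. When $n=3$ the corresponding statement holds for \eqref{feq}. Thus \emph{in each of Joyce's two Dirichlet problems, optimal regularity holds for all smooth data if and only if $S$ is transverse}. We do not determine the best modulus of continuity at a tangency, nor whether the convexity assumption for $n\ge4$ can be weakened.

Here is the method. The bounds \eqref{main} say that the \emph{slope}
\[
g=v_y+iW^{-1/2}v_x,\qquad |g|^2=W^{-1}v_x^2+v_y^2=u_x^2+Wu_y^2=u_xv_y-u_yv_x,
\]
is bounded. It is invariant under the natural rescalings, so no loss is permitted from one scale to the next.

After preliminaries in \S\ref{s2} and \S\ref{s3}, we bound $g$ in the interior in \S\ref{s4}. Joyce's winding number argument \cite[\S6]{J1}, applied to affine solutions only, shows that $g$ omits all large real values. An argument of Osserman \cite{Os} converts this into a curvature estimate. If $g$ is very large somewhere, we then find two nearly vertical sheets in the graph of $(u,v)$. Their separation satisfies an elliptic inequality, which keeps them nearly vertical at all larger scales, and this is impossible. Where $v_x>0$, a partial Legendre transform turns \eqref{feq} into $\det D^2\Phi=1/W$, which Daskalopoulos and Savin \cite{DS} studied for homogeneous $W$. Here $v_x$ may change sign, and we do not use their results.

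In \S\ref{s5} we treat the points where $\pd S$ crosses the axis. A barrier controls $v$ in terms of its boundary values. For \eqref{feq} these values are not prescribed, and we estimate them by an iteration over scales, which measures how far the functions $v-My$ fail to be monotone along $\pd S$. Sections \ref{s6} and \ref{s7} solve the Dirichlet problems by approximation with nonsingular ones, as in \cite{J2}, and \S\ref{s8} proves sharpness. The estimates of \cite{J2} are not used.

\section{Background material from analysis}\label{s2}

A \emph{domain} is a compact subset $S\subset\R^2$ which is a topological disc with smooth boundary. Its interior is $S^\circ$. We use the following standard facts. In the first two, $\mu$ is a function lying between two positive constants, on which the estimates depend.

\begin{itemize}
\item[(A)] Solutions of $(\mu^{-1}v_x)_x+v_{yy}=0$ obey the maximum principle. On a domain or rectangle the Dirichlet problem with continuous data is uniquely solvable, with a modulus of continuity depending on $\mu$ only through its bounds. There are local H\"older estimates, and local $C^{1,\beta}$ estimates if $\mu\in C^{0,\beta}$. Both hold up to a smooth boundary portion carrying $C^{1,\beta}$ data \cite[\S8.9--8.11]{GT}.
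\item[(B)] Solutions of $f_{xx}+\mu f_{yy}=0$ satisfy local $C^{1,\beta}$ estimates for some $\beta>0$, up to a smooth boundary portion, in terms of $\sup|f|$ and the $C^2$ norm of the data \cite[\S12.2]{GT}. If $\mu\in C^{0,\beta}$ and the data are $C^{2,\beta}$, there are local $C^{2,\beta}$ estimates \cite[\S6]{GT}.
\item[(C)] Positive solutions of uniformly elliptic linear equations in divergence form with bounded coefficients satisfy Harnack's inequality \cite[Th.~8.20]{GT}.
\item[(D)] (Courant--Lebesgue.) If a Lipschitz function $\psi$ on a half-annulus $r_1<r<r_2$ oscillates by at least $\ep$ on each semicircle, then $\int|\nabla\psi|^2\ge\pi^{-1}\ep^2\log(r_2/r_1)$.
\end{itemize}
We also use freely that solutions of our equations are real analytic at interior nonsingular points.

\section{${\rm U}(1)^{n-2}$-invariant special Lagrangian $n$-folds}\label{s3}

\subsection{Weights and rescaling}

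We enlarge the class of coefficients $W$ slightly, to make it closed under rescaling.

\begin{dfn}
A \emph{weight} is a function $W=P'(w)$, where $P(w)=c\prod_{j=1}^m(w+a_j)$ with $c>0$ and $0=a_1\le\dots\le a_m$, and where $w\ge0$ solves $P(w)=\rho^2$, $\rho=(v^2+y^2)^{1/2}$. We regard $w,W$ as functions of $\rho$ or of $(v,y)$. Put
\[
\la=W^{1/2},\quad X=w^{1/2},\quad b=P(a_2)^{1/2},\quad s=(\rho^2+b^2)^{1/2},\quad \si=1-1/m .
\]
The weight is \emph{nonsingular} if $b>0$. It is \emph{$K$-bounded} if $b\le K$ and $K^{-1}\le W(1)\le K$.
\end{dfn}

The weights with $c=1$ and $\ba$ in a bounded set are $K$-bounded for a single $K$.

The system \eqref{CR} is invariant under translations of $x$ and $u$, and under changing the signs of any one of the pairs $(u,v)$, $(x,u)$, $(y,v)$. Dividing $x,u$ by $r>0$ and $y,v$ by $t>0$ takes a solution to a solution for the polynomial $t^{-2}P(r^2w)$. It divides $\rho,b,s$ by $t$ and $w$ by $r^2$, multiplies $W$ by $r^2/t^2$, and preserves $g$. When $r=X(t)$ we call this \emph{rescaling at scale $t$}. The new weight then has $w(1)=1$.

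\begin{lem}\label{weight}
Let $\kappa=wP'(w)/P(w)$, and let dots denote $d/d\rho$.
\begin{itemize}
\item[\rm(a)] $1\le\kappa\le m$, $\ W=\kappa\rho^2/w$, and $\dot w=2\rho/W=2w/(\kappa\rho)$.
\item[\rm(b)] $0\le\rho\dot W/W\le2\si$. If $\rho\ge b$, then $\rho\dot W/W\ge\frac23$, and $Z=w^{1/3}$ satisfies
\begin{equation}\label{Z}
\tfrac{d}{d\rho}\bigl(W\dot Z\bigr)\ge\tfrac2{27}\,w^{-2/3}.
\end{equation}
\item[\rm(c)] The derivatives of $W$ in $(v,y)$ satisfy $|\nabla^jW|\le C(n,j)\,Ws^{-j}$ where $s>0$.
\end{itemize}
\end{lem}

\begin{proof}
Put $e_j=w/(w+a_j)$, so that $e_j\le e_1=1$ and $\kappa=\sum e_j$. This gives (a). Next, $\rho\dot W/W=2PP''/P'^2=2(1-\kappa^{-2}\sum e_j^2)$, which lies between $2(1-1/\kappa)$ and $2\si$. If $\rho\ge b$, then $w\ge a_2$ and so $\kappa\ge\frac32$. The left side of \eqref{Z} equals $\frac23w^{-2/3}(1-\frac4{3\kappa})$, and (b) follows.

Part (c) is scale invariant, so we may assume $w+a_2=1$ and $P'(w)=1$ at the point in question. Then $w\le1\le w+a_j$ for $j\ge2$, so $P$ and all its derivatives at $w$ are bounded in terms of $n$. Hence $s$ is bounded, and the inverse function theorem bounds the derivatives of $w$ as a function of $v^2+y^2$.
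\end{proof}

By (a), if $w(1)=1$ then $1\le W(1)\le m$, and $w$ lies between $\rho^2$ and $\rho^{2/m}$. By (c), $W(\rho)$ is comparable to $W(s)$. So for $K$-bounded weights and bounded $\rho$, part (b) gives
\begin{equation}\label{Wb}
C^{-1}s^{\si}\le\la\le Cs^{1/3},\qquad W^{-1}\le C|v|^{-\si}|y|^{-\si},\qquad |A(y,v)|\le C|y|^{-\si}.
\end{equation}
In particular $A(y,v)$ is integrable whenever $v$ is bounded.

\subsection{Nonsingular solutions}

Let $W$ be nonsingular and let $u,v$ solve \eqref{CR}. Regard $W$ as a function of $(x,y)$. Then $v$ and $y$ solve the linear equation $(W^{-1}\vp_x)_x+\vp_{yy}=0$, while $u$ and $x$ solve $\mathcal L\vp=\vp_{xx}+(W\vp_y)_y=0$. From $w_x=-2vu_y$ and $Ww_y=2vu_x+2y$ we get $\mathcal Lw=2+2|g|^2=\mathcal L(x^2+u^2)$. Writing $\zeta=x+iu$, we obtain:

\begin{lem}\label{max}
For $M\in\R$ and $\zeta_0\in\C$, the functions $u$, $v-My$ and $w-|\zeta-\zeta_0|^2$ obey the maximum and minimum principles.
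\end{lem}

\begin{lem}\label{energy}
Let $W$ be nonsingular and $K$-bounded, and let $u,v\in C^1(S)$ solve \eqref{CR} with $|v|,|y|\le L$. Let $\psi$ be Lipschitz and nondecreasing on $[-L,L]$, with $\psi(c)=0$ for some $c$. If $\chi$ is smooth and $\psi(v)=0$ on $\pd S\cap\operatorname{supp}\chi$, then $\int_S\chi\,\psi'(v)|g|^2\le C(n,K,L,\chi)\sup|\psi|$.
\end{lem}

\begin{proof}
Test the equation for $v$ with $\chi\psi(v)$, and integrate by parts once more. This gives
\[
\int_S\chi\,\psi'(v)|g|^2=\int_S\Bigl(\chi_{xx}\int_c^v\frac{\psi(t)\,dt}{W(t,y)}+\chi_{yy}\int_c^v\psi(t)\,dt\Bigr).
\]
Now use \eqref{Wb}.
\end{proof}

\begin{prop}\label{exist}
Let $W$ be nonsingular, $S$ a domain or rectangle, and $\phi\in C^0(\pd S)$. Then \eqref{veq} has a solution $v\in C^0(S)\cap C^\infty(S^\circ)$ with $v|_{\pd S}=\phi$ and $|v|\le\sup|\phi|$. If $S$ is a domain and $\phi\in C^{1,\alpha}(\pd S)$, then $v\in C^{1,\alpha}(S)$.
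\end{prop}

\begin{proof}
Send $\tilde v\in C^0(S)$ with $|\tilde v|\le\sup|\phi|$ to the solution of the linear problem in (A) with $\mu=W(\tilde v,y)$ and data $\phi$. This is a continuous compact map of a closed convex set to itself, so it has a fixed point. Regularity follows from (A).
\end{proof}

As $S$ is simply connected, such a $v$ determines a solution $u,v$ of \eqref{CR}, with $u$ unique up to a constant.

\section{Interior estimates for $\nabla u$ and $\nabla v$}\label{s4}

Write $B_r$ for the closed disc of radius $r$ about a fixed point $(x_0,y_0)$.

\begin{thm}\label{int}
Let $W$ be nonsingular and $K$-bounded, and let $u,v$ solve \eqref{CR} on $B_{8R}$ with $|v|,|y|\le L$. Then $|g(x_0,y_0)|\le C(n,K,L,R)$.
\end{thm}

The proof occupies this section, in which all constants may depend on $n,K,L,R$.

\subsection{Omitted slopes and a curvature estimate}

First we bound $u$. Lemma \ref{energy} with $\psi(v)=\int_0^v(t^2+b^2)^{-\si/2}dt$ gives $\int_{B_{6R}}s^{-\si}|g|^2\le C$. By \eqref{Wb} we have $|\nabla u|\le Cs^{-\si}|g|$. Since $s^{-\si}\le|y|^{-\si}$ is integrable, Cauchy--Schwarz gives $\int_{B_{6R}}|\nabla u|\le C$. Thus $\osc u\le C$ on some circle of radius between $4R$ and $6R$. By Lemma \ref{max} we may translate $u$ so that $|u|\le C$ on $B_{4R}$.

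Let $\Sigma\subset\R^4$ be the graph of $(u,v)$ over $B_{2R}$, and put $\ga=1/g\in\C\cup\{\infty\}$. The tangent planes of $\Sigma$ are given by $\la\,du+i\,dv=g(\la\,dx+i\,dy)$. Where $\ga\ne\infty$ we may regard $x,y$ as functions of $u,v$, and then
\begin{equation}\label{inv}
\ga=x_u+iy_u/\la=y_v-i\la x_v .
\end{equation}

\begin{lem}\label{inj}
There is $\tau_0\in(0,1)$ such that for real $|\tau|\le\tau_0$ the map $\pi_\tau=(x-\tau u,\,y-\tau v)$ is injective on $\Sigma$, differs from $(x,y)$ by at most $R/4$, and has $\pi_\tau(\Sigma)\supset B_R$. Moreover $\ga$ omits $[-\tau_0,\tau_0]$ on $\Sigma$.
\end{lem}

\begin{proof}
Choose $\tau_0$ with $\tau_0|(u,v)|\le R/4$ on $B_{4R}$. Then $\pi_\tau:B_{4R}\to\R^2$ has degree one over each point of $B_{3R}$. Its components $p,q$ are real analytic, and satisfy $p_x=q_y$ and $q_x=-Wp_y$. So at any point the leading nonconstant term in the Taylor series of $\la p+iq$, with $\la$ frozen, is a nonzero multiple of $(\la\Delta x+i\Delta y)^l$ for some $l\ge1$. Hence preimages are isolated and have local degree $l$. It follows that each point of $B_{3R}$ has exactly one preimage, at which $l=1$. Finally, $\det d\pi_\tau=|1-\tau g|^2$.
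\end{proof}

Give $\Sigma$ the scale invariant metric induced by $s^{-2}\bigl(W(dx^2+du^2)+dy^2+dv^2\bigr)$.

\begin{prop}\label{curv}
Over $B_R$ we have $|\nabla g|\le C(1+|g|^2)$ in this metric. At points over $B_R$ with $|\ga|\le\tau_0/2$ we have $|\nabla\ga|\le C\,|\Imag\ga|$.
\end{prop}

\begin{proof}
Let $H=|\nabla g|/(1+|g|^2)$, and let $d$ be the minimum of $1$ and the distance to $\pd\Sigma$. Since $W/s^2$ and $1/s^2$ are bounded below, $d\ge C^{-1}$ over $B_{3R/2}$. So for the first claim it suffices to bound $Hd$.

Suppose $\max Hd\to\infty$ along a sequence of solutions, with maxima at $\bp_j$. Translate $\bp_j$ to the origin, and multiply $x,u$ by $(H\la/s)(\bp_j)$ and $y,v$ by $(H/s)(\bp_j)$. By Lemma \ref{weight}(c) the coefficient in \eqref{CR} now tends to $1$ smoothly on compact sets. The surfaces have bounded second fundamental forms on intrinsic balls whose radii tend to infinity. Locally they are graphs of bounded slope over the $(x,y)$-plane or the $(u,v)$-plane, so Schauder estimates apply. A subsequence therefore converges smoothly to a complete, connected, immersed holomorphic curve in $\C^2$, with coordinates $x+iy$ and $u+iv$. On it $\ga=d(x+iy)/d(u+iv)$ is meromorphic and nonconstant. It omits $[-\tau_0,\tau_0]$, because a value of a nonconstant meromorphic function is also taken by all uniformly close maps.

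Now we follow Osserman \cite{Os}. Write $\ga=\frac12\tau_0(\omega+\omega^{-1})$, with $\omega$ holomorphic and $|\omega|<1$. The induced metric $(1+|\ga|^2)|d(u+iv)|^2$ is uniformly equivalent to $|\omega^{-1}d(u+iv)|^2$. So the latter is a complete flat conformal metric, and the universal cover is $\C$. Then $\omega$ is constant by Liouville's theorem, a contradiction.

For the second claim, scale so that $s=\la=1$ at the point. By the bound just proved, $\Sigma$ contains a graph through this point over a disc of fixed radius in the $(u,v)$-plane. On this graph $|\ga|<\tau_0$, and the derivatives of $x,y$ of each order are bounded. By Lemma \ref{inj}, $z=y_u=\la\Imag\ga$ does not vanish there. From \eqref{inv} we get $(y_u/W)_u+y_{vv}=0$, and so $(z/W)_{uu}+z_{vv}=0$. By (C) and Schauder estimates, $|\nabla z|\le C|z|$ at the centre. Since $\Real\ga=y_v$, $y_{uv}=z_v$ and $y_{vv}=-(z/W)_u$, the claim follows.
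\end{proof}

Thus $\log|\ga|$ and $\log|\Imag\ga|$ are Lipschitz where $\ga$ is small. Lifting line segments from the $(u,v)$-plane to $\Sigma$, and integrating \eqref{inv} along them, gives the following.

\begin{cor}\label{sheet}
Let $\Lambda\ge1$, let $\bp\in\Sigma$ lie over $B_{R/2}$, and rescale at a scale $t\le\Lambda$. Let $Q$ be a rectangle of diameter at most $\Lambda$ in the $(u,v)$-plane, containing the projection of $\bp$, on which $\Lambda^{-1}\le s(v,y(\bp))\le\Lambda$. If $|\ga(\bp)|$ is small enough in terms of $\Lambda$, then $\Sigma$ contains a graph over $Q$ through $\bp$, on which
\begin{gather*}
|\ga|+|x-x(\bp)|+|y-y(\bp)|\le C_\Lambda|\ga(\bp)|,\\
\sup_Q\bigl(|x_v|+|x_{vv}|+|\nabla\ga|\bigr)\le C_\Lambda\inf_Q|x_v| .
\end{gather*}
\end{cor}

We call such a graph a \emph{sheet}.

\subsection{Finding a second sheet}

\begin{dfn}
A \emph{pair at level} $t>0$ consists of points $\bp^\pm\in\Sigma$ with the same $u$-coordinate and with $v(\bp^\pm)=\pm t$. Its \emph{gap} is $|x(\bp^+)-x(\bp^-)|/X(t)$. It is \emph{$\ep$-flat} if $|\ga|\le\ep$ and $|y|+b\le\ep t$ at both points.
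\end{dfn}

\begin{prop}\label{pair}
Let $\ep>0$. If $|g(x_0,y_0)|$ is large enough in terms of $\ep$, there is an $\ep$-flat pair over $B_{R/4}$ with gap at most $\ep$.
\end{prop}

\begin{proof}
Take any sequence of solutions, with graphs $\Sigma_j$, such that $\ga\to0$ at the centre. It suffices to find such a pair for some $j$. We pass to subsequences freely, and we may assume $v\ge0$ at the centre.

Apply Corollary \ref{sheet} at the centre, at the scale $s$, and move in the direction of increasing $v$. A diagonal argument gives $\bp_j\in\Sigma_j$ over $B_{R/8}$ with $v(\bp_j)=t_j>0$, such that $\ga\to0$ and $(|y|+b)/t_j\to0$ at $\bp_j$. Rescale at scale $t_j$, and translate so that $\zeta(\bp_j)=0$. By Corollary \ref{sheet}, the $\Sigma_j$ contain sheets which converge in $C^1$ to any given compact part of the half-plane
\[
\Pi=\{x=y=0,\ v>0\}.
\]
As $|v|\le L$ before rescaling, this forces $t_j\to0$, and so $X(t_j)\to0$. Hence for large $j$, the points of $\Sigma_j$ in any fixed bounded set come from points over $B_{R/4}$, and $\pi_\tau(\Sigma_j)$ contains any fixed bounded set. Let $\Sigma_\infty$ be the local Hausdorff limit of the $\Sigma_j$.

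\emph{Step 1. Every $\bq\in\Sigma_\infty\setminus\Pi$ has $y=0$ and $v\le0$.} Otherwise we can choose $0<|\tau|\le\tau_0$ with $v-y/\tau>0$ at $\bq$. Then $\pi_\tau(\bq)=\pi_\tau(\bq')$ for some $\bq'\in\Pi$. As $\pi_\tau|_\Pi$ is a diffeomorphism onto its image, the part of the sheet near $\bq'$ maps onto a fixed neighbourhood of $\pi_\tau(\bq)$ for large $j$. This contradicts the injectivity of $\pi_\tau$ on $\Sigma_j$.

\emph{Step 2. For small $\de>0$ there is $\bq\in\Sigma_\infty\setminus\overline\Pi$ with $|\bq|=\de$.} Take $\tau=\tau_0$. The preimage in $\Sigma_j$ of $\{0\}\times[-\tau\de/2,1]$ under $\pi_\tau$ is an arc. It starts on the sheet near $(u,v)=(0,\de/2)$, and ends outside the ball of radius $\de$. So there is $\bq\in\Sigma_\infty$ with $|\bq|=\de$, $x=\tau u$ and $y-\tau v\ge-\tau\de/2$. No point of $\overline\Pi$ satisfies these three conditions.

\emph{Step 3. There is $\bq'\in\Sigma_\infty$ with $v<0$ and $|x|\le2\de$.} If $v(\bq)<0$, take $\bq'=\bq$. Otherwise, by Step 1, $\bq$ has $v=y=0$ and $d=|x(\bq)|/2>0$. Choose $\bq_j\in\Sigma_j$ tending to $\bq$. Apply Lemma \ref{max} to $w-|\zeta-\zeta(\bq_j)|^2$ on the compact set $\Sigma_j\cap\{|\zeta-\zeta(\bq_j)|\le d,\ \rho\le1\}$. This function is nonnegative at $\bq_j$, and hence at some point of the relative boundary. There $\rho=1$ or $w\ge d^2$, so $\rho\ge d^m$. A limit $\bq'$ of such points has $\rho>0$ and $d\le|x|\le3d$. By Step 1 it has $v<0$.

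\emph{Step 4.} Choose $\bq'_j\in\Sigma_j$ tending to $\bq'$. Near $\bq'$ the $\Sigma_j$ have bounded curvature by Proposition \ref{curv}, and $y\to0$ uniformly on them by Step 1. So the restriction of $dy$ to the tangent plane at $\bq'_j$ tends to zero, which means that $\ga(\bq'_j)\to0$. By Corollary \ref{sheet} there are sheets through $\bq'_j$ reaching $(u,v)=(0,-1)$, on which $\ga\to0$, $y\to0$ and $x\to x(\bq')$. If $2\de<\ep$, the point over $(0,-1)$ and $\bp_j$ form the required pair for large $j$.
\end{proof}

\subsection{Decay of the gap, and proof of Theorem \ref{int}}

\begin{prop}\label{decay}
There are $\de\in(0,\frac12)$ and $\ep_1,C_1>0$ with the following property. An $\ep_1$-flat pair over $B_{R/2}$, at level $t$ and with gap $e$, can be continued in $\Sigma$, keeping $u$ fixed, to the level $t'$ with $w(t')=w(t)/\de$. Along the way $\ga$ changes by at most $C_1e$, and the new pair has gap at most $e/2$.
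\end{prop}

\begin{proof}
We choose $\de$ at the end, and take $\ep_1$ small in terms of $\de$. Rescale at scale $t'$, and translate so that the pair has $u=0$. In this proof $w$ means $w(v,0)$, for $v>0$.

Corollary \ref{sheet} gives sheets through $\bp^\pm$. Write $(x^\pm,y^\pm)(u,v)$ for their points over $(u,\pm v)$, where $|u|\le10$ and $\de/4\le w\le4$. On them $|\ga|+|y^\pm|\le C_\de\ep_1$. If $x^+(u,v)=x^-(u,v')$, then the two points have the same image under $\pi_\tau$ for $\tau=(y^+-y^-)/(v+v')$. This is impossible when $\ep_1$ is small. So $x^+(u,v)-x^-(u,v')$ has a fixed sign. Put $U(u,v)=|x^+(u,v)-x^-(u,v)|>0$.

Suppose $\de/2\le w\le2$. Fix one of the two points, and move the other to the end of its $v$-interval, in the direction which decreases their separation in $x$. The separation stays positive, so $\inf|x^\pm_v|\le C_\de U(u,v)$. Corollary \ref{sheet} then gives, on both sheets,
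\begin{equation}\label{UB}
\sup\bigl(|x^\pm_v|+|x^\pm_{vv}|+|\nabla\ga|\bigr)\le C_\de\,U(u,v)\qquad\text{whenever }\de/2\le w\le2 .
\end{equation}
At the original pair $U=\de^{1/2}e$. This proves the claim about $\ga$.

Let $\mathcal L_0=\pd_u^2+\pd_vW(v,0)\pd_v$. By \eqref{inv} we have $x^\pm_{uu}+(W(v,y^\pm)x^\pm_v)_v=0$, and $W(v,y^\pm)-W(v,0)$ has $C^1$ norm at most $C_\de\ep_1$. So \eqref{UB} gives
\[
|\mathcal L_0U|\le C_\de\ep_1U\le U/25\qquad\text{for }\de/2\le w\le2 .
\]
The new gap is $e'=U(0,1)$. By (C), applied where $\frac12\le w\le2$, we have $U(u,1)\ge c_0e'$ for $|u|\le8$, with $c_0>0$ depending only on $n$.

On the rectangle $|u|\le8$, $\de/2\le w\le1$, consider
\[
\Gamma=w^{1/3}-(\de/2)^{1/3}-u^2/64 .
\]
Here $v\ge b$, so \eqref{Z} gives $\mathcal L_0\Gamma\ge\frac2{27}-\frac1{32}>\frac1{25}$. At a positive interior maximum of $\Gamma/U$ we would have $\mathcal L_0\Gamma\le(\Gamma/U)\mathcal L_0U\le\frac1{25}$, so there is none. Also $\Gamma\le1$ on the side $w=1$, and $\Gamma\le0$ on the other three sides. Hence $U\ge c_0e'\,\Gamma$. At the original pair this reads
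\[
\de^{1/2}e\ge c_0(1-2^{-1/3})\,\de^{1/3}e' .
\]
So $e'\le e/2$ for a small $\de$ depending only on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{int}]
Let $\ep$ be small and put $\ep'=(1+2C_1)\ep$. If $|g(x_0,y_0)|$ is large enough, Proposition \ref{pair} gives an $\ep$-flat pair over $B_{R/4}$ with gap at most $\ep$. Apply Proposition \ref{decay} repeatedly. The gaps halve, so $|\ga|\le\ep'$ along both curves traced out, for as long as the process continues. By \eqref{inv} and \eqref{Wb}, along these curves $|y|+b\le\ep'|v|$, and $(x,y)$ moves by at most $C\ep'\int_0^Lv^{-\si}dv$.

Choose $\ep$ so that this is less than $R/4$, and $\ep'\le\ep_1$. Then each new pair is $\ep_1$-flat and lies over $B_{R/2}$, so the process never stops. The levels tend to infinity, contradicting $|v|\le L$.
\end{proof}

\section{Global estimates for $\nabla u$ and $\nabla v$}\label{s5}

Here is the a priori estimate on which our main results rest.

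\begin{thm}\label{glob}
Let $S$ be a transverse domain, $\alpha\in(0,1)$, and $W$ a nonsingular $K$-bounded weight. Let $u,v\in C^{1,\alpha}(S)$ solve \eqref{CR}, with potential $f$ and with $|v|\le L$. Suppose that either
\begin{itemize}
\item[\rm(i)] $\phi=v|_{\pd S}$ has $\|\phi\|_{C^{1,\alpha}}\le L$, or
\item[\rm(ii)] $\phi=f|_{\pd S}$ has $\|\phi\|_{C^{2,\alpha}}\le L$, and $|u|\le L$.
\end{itemize}
Then $|g|\le C(n,S,\alpha,K,L)$ on $S$.
\end{thm}

Away from $\pd S$ this is Theorem \ref{int}. Near a point around which $s$ is bounded below, it follows from (A) in case (i) and from (B) in case (ii): one first estimates $v$, and so $W$, in a H\"older norm, and then estimates $\nabla v$. We call this the \emph{nondegenerate estimate}. It applies in particular away from the $x$-axis.

It remains to work near one of the finitely many points of $\pd S$ on the axis. By the symmetries we may take this point to be $O=(0,0)$, with $S=\{x\ge h(y)\}$ nearby. Put
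\[
\xi=x-h(y),\quad D_r=\{0\le\xi\le r,\ |y|\le r\},\quad V(y)=v(h(y),y),\quad s_0=|V(0)|+b .
\]
Fix a small $r_0$ such that $D_{2r_0}\subset S$. The three sides of $D_r$ other than $\xi=0$ are its \emph{outer sides}.

\subsection{An estimate for $v$ on $\pd S$}

\begin{prop}\label{trace}
We have $|V(y)-V(0)|\le C|y|+s_0/8$ for $|y|\le r_0$.
\end{prop}

This is clear in case (i), so in this subsection we assume (ii). Regarding $\phi$ as a function of $y$, the boundary condition gives
\begin{equation}\label{bc}
u+h'v=\phi'\qquad\text{on }\xi=0 .
\end{equation}

Let $G=\pm(v-My)$ with $M\in\R$. A \emph{cap} of $G$ is a component $\Omega$ of $\{G>c\}$ in $D_{r_0}$ which does not meet the outer sides. Its \emph{height} is $\sup_\Omega G-c$. By Lemma \ref{max} this supremum is attained on $\Omega\cap\pd S$. The \emph{base} of $\Omega$ is the smallest closed $y$-interval containing $\Omega\cap\pd S$. Note that $G=c$ at both ends of the base.

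\begin{lem}\label{cap}
Let $\Omega$ be a cap whose base has length $\ell$. Let $\la_*$ be the supremum of $\la$ over the points of $\Omega$ whose $y$-coordinate is within $\ell$ of the base. Then the height of $\Omega$ is at most $C(1+|M|)\la_*\ell$.
\end{lem}

\begin{proof}
By symmetry take $G=v-My$. Let $\bp\in\Omega\cap\pd S$ be a maximum point of $G$ on $\Omega$. For $c\le t<G(\bp)$ let $\Omega_t$ be the component of $\{G>t\}$ containing $\bp$, and let $\ell(t)>0$ be the length of its base. For $t<t'<G(\bp)$, put $\psi=\min(G-t,t'-t)$ on $\Omega_t$, and $\psi=0$ elsewhere in $\{\xi\ge0\}$.

The function $H=u-Mx$ satisfies $H_x=G_y$ and $H_y=-G_x/W$. So Stokes' theorem gives
\[
E:=\int\bigl(W^{-1}\psi_x^2+\psi_y^2\bigr)=\int dH\wedge d\psi=\Bigl|\int_{\xi=0}\psi\,dH\Bigr| .
\]
By \eqref{bc}, on $\xi=0$ we have $dH=-h'\,dG+(\phi''-h''v-2Mh')\,dy$. Moreover $\psi\,dG=d\Psi$, where $\Psi$ vanishes outside $\Omega_t$ and $0\le\Psi\le C(1+|M|)(t'-t)$. Integrating the first term by parts, we get
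\begin{equation}\label{Eup}
E\le C(1+|M|)(t'-t)\,\ell(t).
\end{equation}

Suppose $\ell(t')\ge\frac34\ell(t)$, and let $y_+$ be the top of the base of $\Omega_{t'}$. Consider the half-ellipses $\la_*^2\xi^2+(y-y_+)^2=r^2$ for $\frac14\ell(t)<r<\frac34\ell(t)$. Each has its upper end above the base of $\Omega_t$, where $\psi=0$. Each also meets the connected set $\Omega_{t'}$, where $\psi=t'-t$. Apply (D) in the coordinates $(\la_*\xi,y)$. Since $|h'|$ and $\la_*$ are bounded, it gives $(t'-t)^2\le C\la_*E$. With \eqref{Eup} this yields $t'-t\le C_2(1+|M|)\la_*\ell(t)$.

Now put $t_0=c$ and $t_{i+1}=t_i+2C_2(1+|M|)\la_*\ell(t_i)$. As long as $t_{i+1}<G(\bp)$, we have $\ell(t_{i+1})<\frac34\ell(t_i)$. Since $\ell(t)$ is positive and nonincreasing for $t<G(\bp)$, the $t_i$ either reach $G(\bp)$ or tend to it. Summing the geometric series proves the lemma.
\end{proof}

\begin{lem}\label{osc}
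For each $\ep>0$ there is $\de\in(0,r_0)$, independent of the solution, with $\osc_{D_\de}v\le\ep$.
\end{lem}

\begin{proof}
The function $\tilde u=u+h'v-\phi'$ is bounded and vanishes on $\xi=0$. Also $d\tilde u\wedge dv=\bigl(|g|^2+(\phi''-h''v)v_x\bigr)dx\wedge dy$. For a cut-off function $\chi$ supported near $O$, Stokes' theorem therefore gives $\int\chi^2|g|^2\le C\int\chi|\nabla v|$. As $|\nabla v|\le C|g|$, the Dirichlet integral of $v$ near $O$ is bounded.

By (D), for small $r$ there is a semicircle about $O$ in the coordinates $(\xi,y)$, of radius between $r^2$ and $r$, on which $\osc v\le C|\log r|^{-1/2}$. If $c$ is the maximum of $v$ on this semicircle, the components of $\{v>c\}$ inside it are caps with $M=0$. So $v\le c+Cr$ inside, by Lemma \ref{cap}. The same applies to $-v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trace}]
Let $d_0>0$ be a small constant, fixed below. Choose $\de$ with $\osc_{D_\de}v\le d_0/8$. By Theorem \ref{int} we may choose $M_0\ge\max(1,4d_0/\de)$ exceeding $|dv/dy|$ along the side $\xi=\de$ of $D_\de$. Define
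\begin{gather*}
d_j=2^{-j}d_0,\qquad \theta_j=\tfrac18\,2^{-j/3},\qquad \omega_j=\theta_jd_j,\\
M_{j+1}=M_j/(1-2\theta_j),\qquad \ell_j=d_j/M_j,\qquad I_j=[-2\ell_j,2\ell_j].
\end{gather*}
Then $\sup M_j\le CM_0$, $\ \ell_{j+1}\le\ell_j/2$ and $\omega_j=(M_{j+1}-M_j)\ell_{j+1}$. Consider the statement
\[
(*_j)\qquad |V(y_2)-V(y_1)|\le M_j|y_2-y_1|+\omega_j\quad\text{for all }y_1,y_2\in I_j .
\]
It holds for $j=0$. We claim that if $(*_0),\dots,(*_j)$ hold and $d_j\ge s_0$, then $(*_{j+1})$ holds.

Suppose not. After changing the signs of $u,v$ if necessary, the function $G=v-M_{j+1}y$ has $G(\bp_2)-G(\bp_1)>\omega_{j+1}$ at two points of $\pd S$ with coordinates $y_1<y_2$ in $I_{j+1}$. Let $c$ be the mean of these two values. Then $G>c$ on the bottom of $D_\de$, $G<c$ on the top, and $G$ is strictly decreasing along the side $\xi=\de$. Hence a path in $\{G>c\}$ from $\bp_2$ to the outer sides of $D_\de$, and a path in $\{G<c\}$ from $\bp_1$ to the outer sides, would have to cross. So one of these paths does not exist. Therefore one of $\bp_1,\bp_2$ lies in a cap $\Omega\subset D_\de$ of $\pm G$, of height greater than $\omega_{j+1}/2$.

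Let $J=[y_-,y_+]$ be its base, of length $\ell$. Then $J$ meets $I_{j+1}$, and
\[
V(y_+)-V(y_-)=M_{j+1}\ell .
\]
The oscillation bound gives $\ell\le\ell_0/8$, so $J\subset I_0$. If $J\subset I_i$ with $i\le j$, then $(*_i)$ gives $(M_{j+1}-M_i)\ell\le\omega_i$, so $\ell\le\ell_{i+1}$. When $i<j$ this implies $J\subset I_{i+1}$. By induction, $J\subset I_j$ and $\ell\le\ell_{j+1}$.

By $(*_j)$ we have $|G|\le s_0+Cd_j\le Cd_j$ on the base, and hence on $\Omega$. So $s\le Cd_j$ at the points of $\Omega$ with $|y|\le4\ell_{j+1}$, and $\la_*\le Cd_j^{1/3}$ by \eqref{Wb}. Lemma \ref{cap} now bounds the height of $\Omega$ by
\[
CM_{j+1}d_j^{1/3}\ell_{j+1}\le Cd_0^{1/3}\,\omega_{j+1},
\]
where $C$ does not depend on $j,d_0,\de$ or $M_0$. For small $d_0$ this is a contradiction, and the claim is proved.

Thus $(*_j)$ holds up to and including the first index $j_*$ with $d_{j_*}<s_0$. On $I_{j_*}$ the proposition follows, since $\omega_{j_*}\le s_0/8$. On $I_j\setminus I_{j+1}$ with $j<j_*$ it follows from $\omega_j\le C|y|$. Outside $I_0$ it follows from $|v|\le L$.
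\end{proof}

\subsection{The growth of $v$ near $O$}

From now on we treat cases (i) and (ii) together.

\begin{lem}\label{cont}
Let $W$ be nonsingular and $K$-bounded, and let $u,v\in C^1(D_r)$ solve \eqref{CR} with $|v|\le L$. If $v\le c$ on $D_r\cap\{\xi=0\}$ and $\ep>0$, then $v\le c+\ep$ on $D_{r'}$. Here $r'>0$ depends only on $n,K,L,r,\ep$ and $\|h\|_{C^2}$. The same holds for $-v$.
\end{lem}

\begin{proof}
We may assume $|c|\le L$. Lemma \ref{energy} bounds the Dirichlet integral of $(v-c)^+$ on $D_{r/2}$. Suppose $v>c+\ep$ at a point of $D_{r'}$. By Lemma \ref{max}, $v$ exceeds $c+\ep$ somewhere on each semicircle about $O$, in the coordinates $(\xi,y)$, with radius between $2r'$ and $r/2$. By (D) this bounds $r'$ from below.
\end{proof}

Put $E_t=\{0\le\xi\le X(t),\ |y|\le t\}$. Fix a constant $t_1\in(0,1)$ with $E_{t_1}\subset D_{r_0}$.

\begin{prop}\label{growth}
We have $|v|\le C(t+s_0)$ on $E_t$ for $0<t\le t_1$.
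\end{prop}

\begin{proof}
Let $\theta=1/64$ and $v_*=\theta^{3m/2}$. We shall choose, in this order, small constants $\mu,T$ and a large constant $M$. Put
\[
Q_t=\{(x,y)\in D_{r_0}:\ x\le\mu X(t)/M,\ |y|\le t/M\}.
\]
We claim that if $4s_0/v_*\le t\le T$ and $|v|\le t$ on $Q_t$, then $|v|\le t'$ on $Q_{t'}$, where $X(t')=\theta X(t)$.

Rescale at scale $t$, so that $|v|\le1$ and $b\le v_*$. Let $z=w(v,0)^{1/3}$. Then $z\le1$, and $z\le\theta$ wherever $|v|\le v_*$. On $\pd S\cap Q_t$, Proposition \ref{trace} gives $|v|\le v_*$ for large $M$. Before rescaling we have $t/X(t)\le\la(t)\le CT^{1/3}$, by Lemma \ref{weight}(a) and \eqref{Wb}. So if $T$ is small in terms of $\mu$, then $|Mx/\mu|\le\theta$ on $\pd S\cap Q_t$ after rescaling, whatever $M$ is. Checking the four sides, we find that
\begin{equation}\label{bar}
z\le Mx/\mu+M^2y^2+2\theta
\end{equation}
on $\pd Q_t$.

If \eqref{bar} fails inside, consider a point where the difference of its two sides is largest. There $z>\theta$, so we may assume $v_*<v\le1$. Also
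\[
z_x=M/\mu,\qquad z_{xx}\le0,\qquad |z_y|\le2M,\qquad z_{yy}\le2M^2 .
\]
Write $z=Z(v)$. In this range $W$ and $Z'$ lie between positive constants depending only on $n$, and their derivatives are bounded. By \eqref{Z} and $|y|\le1/M$, we have $\pd_v(W(v,y)Z')\ge\frac1{27}$ for large $M$. Hence
\[
0=\Bigl(\frac{z_x}{WZ'}\Bigr)_x+\Bigl(\frac{z_y}{Z'}\Bigr)_y\le-c(n)\frac{M^2}{\mu^2}+C(n)M^2 ,
\]
which is false for small $\mu$. So \eqref{bar} holds on $Q_t$. In the rescaled picture $X(t')=\theta$ and $t'\le\theta$. Thus on $Q_{t'}$ we get $z\le4\theta=\theta^{2/3}=Z(t')$, which proves the claim.

If $4s_0/v_*>T$, the proposition follows from $|v|\le L$. Otherwise Proposition \ref{trace} gives $|V|\le T/2$ on a fixed interval about $0$, and Lemma \ref{cont} gives $|v|\le T$ on $Q_T$ for large $M$. Now iterate the claim. Successive scales differ by a factor of at most $64^m$, so $|v|\le Ct$ on $Q_t$ whenever $4s_0/v_*\le t\le T$. Finally $E_t\subset Q_{Ct}$, by Lemma \ref{weight}(a) and the bound $t\le CX(t)$. Together with $|v|\le L$ this gives the proposition.
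\end{proof}

\subsection{Proof of Theorem \ref{glob}}

Let $t_*=\min(s_0,t_1)$, and let $\bp$ have $0\le\xi\le X(t_1)/2$ and $|y|\le t_1/2$. Let $t\in[t_*,t_1]$ be least such that $\xi\le X(t)/2$ and $|y|\le t/2$ at $\bp$. Rescale at scale $t$.

The new weight is $C$-bounded. The new boundary curve is the graph of $h(ty)/X(t)$, which has bounded derivatives because $t\le CX(t)$. The set $E_t$ becomes $D_1$, with $\bp\in D_{1/2}$, and $|v|\le C$ on $D_1$ by Proposition \ref{growth}.

The boundary data also remain bounded, since $|V(0)|\le Ct$. In case (i) they are $\phi(ty)/t$, which is bounded in $C^{1,\alpha}$. In case (ii), first subtract $f(O)+u(O)y$ from $f$, where $u(O)=\phi'(0)-h'(0)V(0)$. The rescaled data are then
\[
\bigl(\phi(ty)-\phi(0)-u(O)ty\bigr)\big/\bigl(tX(t)\bigr),
\]
with $C^{2,\alpha}$ norm at most $Ct/X(t)\le C$. The rescaled $f$ is bounded on $D_1$, because $f_x=v$.

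Hence for any fixed $r>0$ we have $|g|\le C_r$ on $D_{1/2}\setminus D_r$. Where $\xi\ge r$ this is Theorem \ref{int}, and where $|y|\ge r$ it is the nondegenerate estimate. If $t>t_*$, then $\bp\notin D_{1/4}$ and we are done.

If $t=t_*$, then $s_0\ge1$ after rescaling. Either $b\ge s_0/2$, so that $s\ge\frac12$ everywhere, or $|V(0)|\ge s_0/2$. In the second case Proposition \ref{trace} gives $|V|\ge\frac14$ on a fixed interval about $0$, and Lemma \ref{cont} gives $|v|\ge\frac18$ on $D_{2r}$ for a fixed $r>0$. In both cases the nondegenerate estimate bounds $g$ on $D_r$ as well. \qed

\section{The Dirichlet problem for $v$}\label{s6}

\subsection{The main result}

We return to the weights with $c=1$. A \emph{weak solution} of \eqref{veq} is a function $v\in C^0(S)$ which satisfies \eqref{veq} in the sense of distributions on $S^\circ$. This class includes the solutions constructed in \cite{J2}.

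\begin{thm}\label{vthm}
Let $S$ be a transverse domain, $\alpha\in(0,1)$ and $\phi\in C^{1,\alpha}(\pd S)$. Then for every $n\ge3$ and every $\ba$ there is a unique weak solution $v$ of \eqref{veq} with $v|_{\pd S}=\phi$. There is $u\in C^0(S)$, unique up to a constant, such that $u,v$ satisfy \eqref{CR} with weak derivatives. Moreover:
\begin{itemize}
\item[\rm(a)] Except at singular points, $u,v$ are $C^{1,\alpha}$ in $S$ and real analytic in $S^\circ$. They are $C^{l,\alpha}$ there if $\phi$ is.
\item[\rm(b)] The estimates \eqref{main} hold at all nonsingular points of $S$. The constant $C$ depends only on $n,S,\alpha$ and upper bounds for $|\ba|$ and $\|\phi\|_{C^{1,\alpha}}$.
\item[\rm(c)] $v\in C^{0,1}(S)$ and $u\in C^{0,1/k}(S)$.
\item[\rm(d)] If $u$ is normalized to vanish at a fixed point, then $(u,v)\in C^0(S)^2$ depends continuously on $(\phi,\ba)$.
\end{itemize}
\end{thm}

\subsection{Existence and regularity}\label{s62}

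Choose nonsingular $\ba^j\to\ba$, and let $u_j,v_j$ be given by Proposition \ref{exist}, with $u_j$ normalized. By Theorem \ref{glob} they satisfy \eqref{main} uniformly. So $\nabla v_j$ and $\pd_xu_j$ are bounded, and $|\pd_yu_j|\le C|y|^{-\si}$. Integrating, in the coordinates $(\xi,y)$ near the points of $\pd S$ on the axis, we see that the $u_j$ are bounded in $C^{0,1/m}(S)$.

A subsequence therefore converges uniformly to a limit $(u,v)$, and the derivatives converge weakly in $L^p$ for some $p>1$. So \eqref{CR} holds with weak derivatives. By \eqref{Wb} and dominated convergence, $v$ is a weak solution of \eqref{veq}. Near a nonsingular point the equations are uniformly elliptic, so the convergence there is in $C^1$. This gives (a) and (b). Part (c) follows from (b) by the same integration, because $W\ge c(\ba)|y|^{2-2/k}$ on $S$. Part (d) follows from this compactness argument once uniqueness is known.

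\subsection{Uniqueness of weak solutions}

\begin{lem}
Every weak solution $v$ of \eqref{veq} is locally Lipschitz in $S^\circ$.
\end{lem}

\begin{proof}
Let $Q\subset S^\circ$ be a closed rectangle with sides parallel to the axes. Solve \eqref{veq} on $Q$ with data $v|_{\pd Q}$, for nonsingular $\ba^j\to\ba$. By Theorem \ref{int} a subsequence converges locally uniformly in $Q^\circ$ to a bounded, locally Lipschitz function $v'$.

Let $\vp$ belong to the orthonormal basis of $L^2(Q)$ formed by products of sines, with $\vp_{xx}=-\nu_1\vp$ and $\vp_{yy}=-\nu_2\vp$. Green's formula expresses $\int_Q(A(y,v)\vp_{xx}+v\vp_{yy})$ in terms of $v|_{\pd Q}$ alone. For continuous weak solutions it follows by cutting $\vp$ off in each variable and using \eqref{Wb}. Apply it to $v$ and to the approximations, and pass to the limit. We find that the Fourier coefficients of
\[
p=A(y,v)-A(y,v')\in L^1(Q),\qquad q=v-v'\in L^\infty(Q)
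\]
satisfy $\nu_1\hat p+\nu_2\hat q=0$. Thus $\hat p\hat q\le0$, and so $\int q\,e^{t\Delta}p\le0$, where $e^{t\Delta}$ is the Dirichlet heat semigroup. Letting $t\to0$ gives $\int pq\le0$. But $A$ is strictly increasing in $v$, so $v=v'$.
\end{proof}

Now let $v,v'$ be weak solutions on $S$ with the same boundary values, and define $p,q$ as above. We first prove an inequality of Kato's type \cite{Ka}:
\begin{equation}\label{kato}
\int\bigl(p^+\vp_{xx}+q^+\vp_{yy}\bigr)\ge0\qquad\text{for }0\le\vp\in C^\infty_c(S^\circ).
\end{equation}
Off the axis $v,v'$ are smooth, and $p=\nu q$ with $\nu$ smooth and positive. For $\vp$ supported there, test $p_{xx}+q_{yy}=0$ with $\vp\min(1,q^+/\ep)$. The error $\ep^{-1}\int_{\{0<q<\ep\}}\vp\,\nu_xqq_x$ tends to zero with $\ep$, and \eqref{kato} follows for such $\vp$.

For general $\vp$, apply this case to approximations of $\vp\min(1,|y|/\de)$. As $q$ is locally Lipschitz, we find that the left side of \eqref{kato} is at least $\int\vp(x,0)J_\de\,dx-o(1)$ as $\de\to0$, where
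\[
J_\de(x)=\de^{-1}\bigl(q^+(x,\de)+q^+(x,-\de)-2q^+(x,0)\bigr)
\]
is locally bounded, uniformly in $\de$. Where $q(x,0)\le0$ we have $J_\de\ge0$. On the open set where $q(x,0)>0$, the same computation for the equation $p_{xx}+q_{yy}=0$ shows that $J_\de\to0$ weakly. This proves \eqref{kato}.

Let $d$ be the distance to $\pd S$, and put $e(\de)=\de^{-1}\int_{\{d<\de\}}(p^++q^+)$. Then $e(\de)\to0$ as $\de\to0$. Away from the axis this is continuity. Near the axis it is dominated convergence in the coordinates $(\xi,y)$, using \eqref{Wb}.

For $\de'\ll\de$ choose a smooth nondecreasing $\chi$, zero near $0$ and equal to $1$ on $[\de,\infty)$. We require $\chi'\le C/\de$ and $\chi''\le C/(\de\de')$ everywhere, and $\chi''\le0$ on $[\de',\infty)$. Put $\vp=(Y^2-y^2)\chi(d)$ in \eqref{kato}, where $Y>\sup_S|y|$. This gives
\[
2\int\chi(d)\,q^+\le Ce(\de)+Ce(\de')/\de .
\]
Let $\de'\to0$ and then $\de\to0$. We get $v\le v'$, and by symmetry $v=v'$. This completes the proof of Theorem \ref{vthm}.

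\section{The Dirichlet problem for $f$}\label{s7}

\subsection{The main result}

A \emph{weak solution} of \eqref{feq} is a function $f\in C^{0,1}(S)$ which satisfies \eqref{feq} in the sense of distributions on $S^\circ$.

\begin{thm}\label{fthm}
Let $S$ be a transverse domain. If $n\ge4$, suppose also that $\pd S$ has nonnegative curvature near each point where its tangent is vertical. Let $\alpha\in(0,1)$ and $\phi\in C^{2,\alpha}(\pd S)$. Then for every $\ba$ there is a unique weak solution $f$ of \eqref{feq} with $f|_{\pd S}=\phi$. The functions $u=f_y$ and $v=f_x$ satisfy \eqref{CR} with weak derivatives. Moreover:
\begin{itemize}
\item[\rm(a)] Except at singular points, $f$ is $C^{2,\alpha}$ in $S$ and real analytic in $S^\circ$. It is $C^{l,\alpha}$ there if $\phi$ is.
\item[\rm(b)] The estimates \eqref{main} hold at all nonsingular points of $S$. The constant $C$ depends only on $n,S,\alpha$ and upper bounds for $|\ba|$ and $\|\phi\|_{C^{2,\alpha}}$.
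\item[\rm(c)] $f\in C^{1,1/k}(S)$ and $f_x\in C^{0,1}(S)$.
\item[\rm(d)] $f\in C^1(S)$ depends continuously on $(\phi,\ba)$.
\end{itemize}
\end{thm}

The curvature assumption is used only in the next proposition.

\subsection{A uniform $C^1$ estimate}

\begin{prop}\label{C1}
Let $S$ be as in Theorem \ref{fthm}, and let $W$ be nonsingular and $K$-bounded. If $f\in C^{2,\alpha}(S)$ solves $f_{xx}+W(f_x,y)f_{yy}=0$ with $f|_{\pd S}=\phi$, then $\|f\|_{C^1}$ is bounded in terms of $n,S,K$ and $\|\phi\|_{C^2}$.
\end{prop}

\begin{proof}
Extend $\phi$ to $C^2(S)$, and let $d$ be the distance to $\pd S$. The maximum principle bounds $f$. We use the barrier of \cite[\S14.1]{GT}, namely $F=\phi+\psi(d)$ on $\{d\le\Lambda^{-1/2}\}$, where $\psi(d)=\nu^{-1}\log(1+\Lambda d)$. Thus $\psi''=-\nu\psi'^2$. For given $\nu$ and large $\Lambda$ we have $\psi'\ge1$ on this strip, and $F\ge f$ on its boundary.

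By Lemma \ref{weight}(b), $W=W(F_x,y)$ satisfies $C^{-1}|y|^{2\si}\le W\le C\psi'^{2\si}$. By transversality, $\mathcal E=d_x^2+Wd_y^2\ge C^{-1}$ near $\pd S$. Therefore
\[
F_{xx}+WF_{yy}\le C\psi'^2\mathcal E+\psi'Wd_{yy}-\nu\psi'^2\mathcal E .
\]
The middle term is also at most $C\psi'^2\mathcal E$. For $n=3$ this is because $2\si=1$. For $n\ge4$ the curvature assumption gives $d_{yy}\le0$ where $|d_y|$ is small, and elsewhere $W\le C\mathcal E$.

So $F$ is a strict supersolution for large $\nu$, and $f\le F$. Similarly $f\ge\phi-\psi(d)$. This bounds $\nabla f$ on $\pd S$, and Lemma \ref{max} bounds it on $S$.
\end{proof}

\subsection{Existence and uniqueness}

For a quasilinear elliptic equation with smooth coefficients, a uniform $C^1$ bound for the solutions with data $t\phi$, $t\in[0,1]$, implies solvability in $C^{2,\alpha}(S)$ \cite[Th.~13.8]{GT}. So Proposition \ref{C1} gives solutions $f_j$ for nonsingular $\ba^j\to\ba$. Theorem \ref{glob}(ii) applies to them uniformly. As in \S\ref{s62}, a subsequence converges in $C^1(S)$ to a weak solution with properties (a)--(c), and (d) follows from uniqueness.

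Uniqueness is proved as in \cite[\S7.6]{J2}. If $f,f'$ are weak solutions with the same data, then $f-f'$ is a limit of test functions whose gradients converge boundedly almost everywhere. By \eqref{Wb} we may therefore test both equations with it, and obtain
\[
\int_S\Bigl(\bigl(A(y,f_x)-A(y,f'_x)\bigr)(f_x-f'_x)+(f_y-f'_y)^2\Bigr)=0 .
\]
Both terms are nonnegative, so $f=f'$. This proves Theorem \ref{fthm}.

\section{Sharpness of the results}\label{s8}

Throughout this section $k\ge2$.

\begin{ex}
Let $\Phi(v,y)$ be radial with $\Phi'(\rho)=w^{1/2}$, so that $\det D^2\Phi=1/W$. The equations $x=\Phi_v$ and $u=-\Phi_y$ define a solution $u,v$ of \eqref{CR} on $\R^2$, singular only at the origin. It gives one of the ${\rm U}(1)^{n-1}$-invariant SL $n$-folds of Harvey and Lawson \cite[\S III.3.A]{HL}, which is a cone when $k=m$.

Since $\rho\Phi''/\Phi'=1/\kappa$, the derivative $v_x=1/\Phi_{vv}$ is comparable to $W^{1/2}$, and $|u_y|$ to $W^{-1/2}$. On $x=0$ we have $v=v_y=0$ and $|u|\sim c|y|^{1/k}$ as $y\to0$. Along $v=y$, on the other hand, $v_y\to(k-1)/(k+1)$. So the powers of $W$ in \eqref{main} are exact, $v$ need not be $C^1$, and $u$ need not be $C^{0,\beta}$ for any $\beta>1/k$.
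\end{ex}

Our last result shows that transversality is necessary.

\begin{thm}\label{sharp}
Let $S$ be a domain which is not transverse, and let $\frac k{2k-1}<\beta\le1$.
\begin{itemize}
\item[\rm(a)] There is $\phi\in C^\infty(\pd S)$ such that no weak solution of \eqref{veq} with $v|_{\pd S}=\phi$ lies in $C^{0,\beta}(S)$.
\item[\rm(b)] If $n=3$, there is $\phi\in C^\infty(\pd S)$ such that no weak solution $f\in C^1(S)$ of \eqref{feq} with $f|_{\pd S}=\phi$ has $f_x\in C^{0,\beta}(S)$.
\end{itemize}
\end{thm}

By the symmetries we may assume that $S=\{y\ge h(x)\}$ near $O=(0,0)$, with $h(0)=h'(0)=0$. Part (a) follows from the next lemma, with $\phi=x$.

\begin{lem}\label{tan}
No weak solution $v\in C^{0,\beta}(S)$ of \eqref{veq} has $v(x,h(x))=\mu x+o(x)$ as $x\to0$, with $\mu\ne0$.
\end{lem}

\begin{proof}
Suppose $v$ is one. Choose $\theta$ with $1/\beta<\theta<2-1/k$. For small $r$ the rectangle $[r,2r]\times[r^\theta,2r^\theta]$ lies in $S^\circ$. On it $v=\mu x+o(r)$ and $y=o(r)$. Since $W=(c+o(1))\rho^{2-2/k}$ as $\rho\to0$, on this rectangle
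\[
A(y,v)-A(y,\mu r)=r^{2/k-1}\bigl(F(x/r)+o(1)\bigr),\qquad F'(t)=c^{-1}\mu|\mu t|^{2/k-2}.
\]
Here $F''$ does not vanish on $[1,2]$. Test \eqref{veq} with $\chi(x/r)\chi(y/r^\theta)$, where $0\le\chi\in C_c^\infty(1,2)$ is nonzero, and divide by the area of the rectangle. The term $A(y,\mu r)$ contributes nothing. So the first term of \eqref{veq} has exact order $r^{2/k-3}$, while the second is $O(r^{1-2\theta})$. As $2/k-3<1-2\theta$, they cannot cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
We choose $\phi\ge0$ with $\phi(O)=0$. Let $f\in C^1(S)$ be a weak solution with these data. Testing with $\min(f,0)$ shows that $f\ge0$, so $u(O)\ge0$. The function $v=f_x$ is a weak solution of \eqref{veq}. Regarding $\phi$ as a function of $x$, on $\pd S$ we have
\[
v=\phi'-h'u=\mu x+o(x),\qquad \mu=\phi''(0)-h''(0)\,u(O).
\]
By Lemma \ref{tan} it is enough to arrange that $\mu\ne0$. If $h''(0)\le0$, take $\phi=x^2$.

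If $h''(0)>0$, put $G=(x^4+y^{9/4})^{1/2}$ and $F=y/h''(0)+\Lambda y^{9/8}-G$ for $y\ge0$. For $y>0$ we have $G_{xx}\le6x^2/G$ and $G_{yy}\le2y^{-7/8}$. Also
\[
W(F_x,y)\ge|G_x|^{2/3}y^{1/3}\ge x^2G^{-2/3}y^{1/3}.
\]
Hence on $S\cap\{y>0\}$, for large $\Lambda$,
\[
W^{-1}F_{xx}+F_{yy}\ge-6y^{-17/24}+\bigl(\tfrac9{64}\Lambda-2\bigr)y^{-7/8}>0 .
\]
Now $F\le0$ on $y=0$, and also on $\pd S$ near $O$. So we may choose a smooth $\phi\ge0$, vanishing near $O$, with $\phi\ge F$ on $\pd S\cap\{y\ge0\}$.

Off the axis $f$ is smooth in $S^\circ$, and $F$ is a strict subsolution. So $F-f$ has no interior maximum in $S\cap\{y>0\}$. Thus $f\ge F$ there, and $u(O)\ge1/h''(0)$. This gives $\mu\le-1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Be} M.S.L. Beard, \emph{On $U(1)^{n-2}$-invariant special Lagrangian $n$-folds}, arXiv:2602.19847, 2026.
\bibitem{DS} P. Daskalopoulos and O. Savin, \emph{On Monge--Amp\`ere equations with homogeneous right-hand sides}, Comm. Pure Appl. Math. 62 (2009), 639--676.
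\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, second edition, Springer, 1983.
\bibitem{HL} R. Harvey and H.B. Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982), 47--157.
\bibitem{J1} D. Joyce, \emph{${\rm U}(1)$-invariant special Lagrangian 3-folds. I. Nonsingular solutions}, Adv. Math. 192 (2005), 35--71. math/0111324.
\bibitem{J2} D. Joyce, \emph{${\rm U}(1)$-invariant special Lagrangian 3-folds. II. Existence of singular solutions}, Adv. Math. 192 (2005), 72--134. math/0111326.
\bibitem{J3} D. Joyce, \emph{${\rm U}(1)$-invariant special Lagrangian 3-folds. III. Properties of singular solutions}, Adv. Math. 192 (2005), 135--182. math/0204343.
\bibitem{Ka} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972), 135--148.
\bibitem{Os} R. Osserman, \emph{Proof of a conjecture of Nirenberg}, Comm. Pure Appl. Math. 12 (1959), 229--232.
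\bibitem{SYZ} A. Strominger, S.-T. Yau and E. Zaslow, \emph{Mirror symmetry is T-duality}, Nuclear Phys. B 479 (1996), 243--259.
\end{thebibliography}
\end{document}
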